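\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Equivariant strong factorization]
{Equivariant strong factorization up to cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A birational map of smooth projective varieties, equivariant for a finite
group, extends to an equivariant piecewise isomorphism preserving tangent
bundles, once both varieties are blown up along smooth invariant centers.
This weak form of the strong factorization conjecture holds in every dimension.
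\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $0$ and a finite
group $G$. Varieties are reduced and quasiprojective over $k$, but may be
reducible. Points need not be closed. A \emph{tower} over a smooth
$G$-variety is a finite sequence of blowups with smooth $G$-invariant
centers. We always assume, as we may, that $G$ permutes the components of
each center transitively. A tower is \emph{centered over} a closed set if
all its centers map into this set.

Let $f\colon X\dashrightarrow Y$ be a birational map of smooth projective
$G$-varieties. Reichstein and Youssin~\cite[Theorem~1]{RY2} showed that $f$
becomes regular on some tower $X'\to X$. The strong factorization conjecture,
which goes back to Hironaka~\cite{Hi}, predicts that $f$ becomes an
isomorphism between suitable towers $X'\to X$ and $Y'\to Y$. Its toric case
is Oda's conjecture~\cite{O}. Tschinkel and Zhang~\cite{TZ} recently proved
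both for threefolds, using the toroidalization theorem of
Cutkosky~\cite{C}. Results valid in all dimensions include weak factorization
\cite{AKMW,W}, strong factorization along a valuation~\cite{K}, and toric
strong factorization by weighted blowups~\cite{AP}.

We do not settle the conjecture. We prove that it holds, in every dimension,
after $X'$ and $Y'$ are cut into locally closed pieces.

\begin{thm}\label{main}
Let $f\colon X\dashrightarrow Y$ be a birational map of irreducible smooth
projective $G$-varieties. Then there are towers $X'\to X$ and $Y'\to Y$,
partitions
\[
X'=X_0\sqcup\dots\sqcup X_m,\qquad Y'=Y_0\sqcup\dots\sqcup Y_m
\]
into locally closed $G$-invariant subvarieties, and $G$-isomorphisms
$f_i\colon X_i\to Y_i$, such that
\begin{enumerate}
\item[(a)] $X_0$ and $Y_0$ are open and dense, and $f_0$ is induced by $f$;
\item[(b)] $f_i^*(TY'|_{Y_i})\simeq TX'|_{X_i}$ as $G$-vector bundles, for every $i$.
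\end{enumerate}
Moreover, given a birational $G$-map from $Y$ to a projective $G$-variety
$S$, we may arrange that
\begin{enumerate}
\item[(c)] $X'\to S$ and $Y'\to S$ are regular, and every $f_i$ is an
isomorphism over $S$.
\end{enumerate}
\end{thm}

Thus no invariant that is additive under cutting and pasting can disprove the
conjecture. This is so even if the invariant records stabilizers and tangent
representations, and is computed fiber by fiber over a prescribed model.
For example, the birational invariants of \cite{RY3,KPT,KT} express the fact
that the fixed point data of $X$ and $Y$ agree modulo certain relations.
On $X'$ and $Y'$ these data agree exactly.

The blowups are needed even if $G$ is trivial and $X=Y$. By Lin and
Shinder~\cite{LS}, there are Cremona transformations of $\bbP^4_{\mathbb C}$
whose exceptional divisors cannot be matched birationally with those of the
inverse. Such a map does not extend to a piecewise automorphism. Note also
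that piecewise isomorphism is strictly stronger than equality in the
Grothendieck ring of varieties~\cite{Bo}.

The proof starts from weak factorization, as does Bittner's presentation of
the Grothendieck ring~\cite{Bi}. The problem is to realize, by blowups alone,
the change of class caused by a blowdown. We show that the neighborhood of a
point can be reproduced any number of times by blowups
(Proposition~\ref{corner}), and that towers over such neighborhoods generate
all the changes that occur (Proposition~\ref{generate}).

\section{Resolution, factorization and characters}

We shall use the following known results. Here $V$ is a smooth $G$-variety
and $Z\subset V$ is closed, invariant and nowhere dense.

\begin{enumerate}
\item[(A)] If $Z$ is equidimensional, there is a tower which makes its strict
transform smooth. The centers lie in the successive strict transforms of $Z$,
and over the singular locus of $Z$. Likewise, every equidimensional
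$G$-variety has an equivariant projective resolution which is an isomorphism
over the smooth locus~\cite[Theorems~1.6 and~13.2]{BM}.
\item[(B)] There is a tower centered over $Z$ on which the preimage of $Z$ is
a simple normal crossing divisor, and the $G$-orbit of each of its components
is smooth. (Apply \cite[Theorem~1.10]{BM} and then blow up the strata in order
of increasing dimension; compare \cite[Section~3]{RY1}.)
\item[(C)] Let $V'\to V$ be a birational morphism of smooth projective
$G$-varieties which is an isomorphism over an invariant open set $U$. Then
$V'$ and $V$ are joined by a chain of smooth projective $G$-varieties over
$V$. Each step is a blowup, or the inverse of a blowup, with smooth invariant
center lying over $V\setminus U$ \cite[Theorem~0.3.1]{AKMW}.
\end{enumerate}

In proving Theorem~\ref{main} we may assume that $G$ acts faithfully. We take
$S=Y$ if no $S$ is given, and we are free to replace $S$ by a projective
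birational $G$-variety mapping onto it. By (A) and (B) we may therefore
assume the following for the rest of the paper: $S$ is smooth of dimension
$n$, and $G$ acts freely outside a simple normal crossing divisor
$B\subset S$ whose components have smooth $G$-orbits. A \emph{model} is a
smooth projective $G$-variety with a birational $G$-morphism to $S$.

For a point $w$ of a $G$-variety, let $G_w$ be its stabilizer, and let $H_w$
be the kernel of the action of $G_w$ on $k(w)$. Characters will be written
additively. The commutativity assertion below is due to Reichstein and
Youssin~\cite{RY1}.

\begin{prop}\label{split}
Let $W$ be a $G$-variety over $S$, let $w\in W$, and let $E$ be a $G$-vector
bundle on $W$. Then $H_w$ is abelian, and $E$ is a sum of $G$-line bundles on
an invariant neighborhood of $w$. Near the orbit of $w$, the bundle $E$ is
determined up to isomorphism by the characters of $H_w$ on the fiber $E_w$.
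\end{prop}

\begin{proof}
Let $\eta\in S$ be the image of $w$, so that $H_w\subset H_\eta$. Let $B_i$ be
the components of $B$ through $\eta$, and let $\lambda_i$ be the character of
$H_\eta$ on the fiber of the $G$-line bundle $\cO(GB_i)$. Suppose
$h\in H_\eta$ lies in the kernel of every $\lambda_i$. The fixed locus $S^h$
is smooth at $\eta$, and its tangent space maps onto the normal line of each
$B_i$. Hence $S^h\not\subset B$, and $h=1$.

Thus $H_w$ is abelian and the $\lambda_i$ generate its character group. So
each character $\chi$ of $H_w$ occurs on the fiber of some $G$-line bundle
$L_\chi$ on $W$. The group $G_w/H_w$ acts faithfully on $k(w)$ and
semilinearly on $\Hom_{H_w}(L_{\chi,w},E_w)$. By Galois descent this space has
an invariant basis. We obtain an equivariant isomorphism between $E$ and
$\bigoplus L_\chi^{\oplus m_\chi}$ at the points of $Gw$, where $m_\chi$ is the
multiplicity of $\chi$ in $E_w$. Lift it to a neighborhood of $Gw$ and average
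over $G$.
\end{proof}

\section{Reproducing a point by blowups}

A \emph{marked variety} is a $G$-variety over $S$ together with a $G$-vector
bundle of rank $n$. In this section $V$ and $V'$ denote smooth $G$-varieties
of pure dimension $n$ over $S$. They and their invariant locally closed
subvarieties are marked by the ambient tangent bundle.

The \emph{type} of a point $w$ of a marked variety consists of its image
$\eta\in S$, the group $G_w$, the extension $k(w)/k(\eta)$ with its
$G_w$-action, taken up to isomorphism, and the characters of $H_w$ on the
marking. If $w$ and $w'$ have the same type, then by Proposition~\ref{split}
the closures $\overline{Gw}$ and $\overline{Gw'}$ have dense invariant open
subsets which are isomorphic as marked varieties.

If $v\in V$ has codimension $r$, we call the $r$ characters of $H_v$ on
$(\fm_v/\fm_v^2)^*$ its \emph{normal characters}. The other $n-r$ tangent
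characters are trivial. Two such points are \emph{similar} if their types
agree, except that their tuples of normal characters may differ by an element
of $\GL_r(\bbZ)$. This relation is modeled on the invariant of~\cite{RY3}.

\begin{prop}\label{transport}
Suppose $v\in V$ and $v'\in V'$ have the same type, and let
$\widetilde V\to V$ be a tower centered over $\overline{Gv}$. Then there are a
tower $\widetilde V'\to V'$ centered over $\overline{Gv'}$ and a
$G_v$-equivariant isomorphism of fibers
$\widetilde V_v\simeq\widetilde V'_{v'}$ which preserves types. The centers
meeting the fibers over $v$ and $v'$ correspond bijectively. Corresponding
centers have isomorphic fibers, and isomorphic normal bundles along these fibers.
\end{prop}

\begin{proof}
Lift a transcendence basis of $k(v)^{G_v}$ over $k$ to invariant elements of
$\cO_{V,v}$. The unique coefficient field of $\widehat\cO_{V,v}$ containing $k$
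and these elements is $G_v$-stable. By averaging, the map
$\widehat\fm_v\to\fm_v/\fm_v^2$ has an equivariant linear section. Hence the
type of $v$ determines $\widehat\cO_{V,v}$ with its $G_v$-action, and we may
identify $\widehat\cO_{V,v}$ with $\widehat\cO_{V',v'}$.

We construct the second tower so that the two towers agree after base change
to this ring. Suppose this has been done up to some stage, and let $C$ be the
next center. If $C_v=\emptyset$ we do nothing. Otherwise $C_v$ corresponds to
a regular $G_v$-invariant subvariety $C'$ of the fiber over $v'$. The variety
$\overline{GC'}$ has fiber $C'$ over $v'$ and is smooth along it. By (A) we can
make it smooth by blowups which miss this fiber, and then we blow it up.

Blowups commute with flat base change, so the towers still agree over the
completion. Corresponding points of the fibers have equivariantly isomorphic
complete local rings, and hence the same type.
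\end{proof}

We say that a type, or a point of that type, \emph{descends} from $v\in V$ if
it occurs over $v$ on some tower centered over $\overline{Gv}$. By
Proposition~\ref{transport} this depends only on the type of $v$, and the
relation is transitive.

\begin{prop}\label{corner}
Let $v\in V$ have codimension $r\ge2$.
\begin{enumerate}
\item[(a)] Let $(\chi_1,\dots,\chi_r)$ lie in the $\GL_r(\bbZ)$-orbit of the
normal characters of $v$. On some tower centered over $\overline{Gv}$ there are
smooth invariant divisors $D_1,\dots,D_r$ which lie over $\overline{Gv}$ and
meet transversally, such that $D_1\cap\dots\cap D_r\to\overline{Gv}$ is
birational, and $\cO(D_i)$ has character $\chi_i$ at the point of the
intersection over $v$. In particular, every point similar to $v$ descends from $v$.
\item[(b)] For every $N$, some tower centered over $\overline{Gv}$ has $N$
distinct points over $v$ of the same type as $v$.
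\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $F_0=V$ and $Z_0=\overline{Gv}$. Suppose that for some $i<r$ we have
transversal divisors $D_1,\dots,D_i$ with intersection $F_i$, and an invariant
subvariety $Z_i\subset F_i$ mapping birationally to $Z_0$. Make $Z_i$ smooth by
(A), blow it up, and call the last exceptional divisor $D_{i+1}$. All these
centers lie in the strict transforms of $F_i$. Hence $D_{i+1}$ and the strict
transforms of $D_1,\dots,D_i$ are smooth and transversal, and their intersection is
\[
F_{i+1}=\bbP(N_{Z_i/F_i}).
\]
By Proposition~\ref{split} this bundle has an equivariant rational section.
Let $Z_{i+1}$ be its closure.

In passing from $Z_i$ to $Z_{i+1}$, one normal character is subtracted from all
the others, so the $\GL_r(\bbZ)$-orbit is unchanged. At the last step $Z_r=F_r$.

It remains to adjust the characters. Blow up $D_i\cap D_j$, replace $D_i$ by
the exceptional divisor, and replace the other divisors by their strict
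transforms. The intersection of the $r$ divisors is unchanged up to
isomorphism, and the $i$-th character is subtracted from the $j$-th. These
operations are permutations of the \emph{finite} set of $r$-tuples of
characters of $H_v$. The inverse of each is therefore a positive power of it,
and we can reach the whole $\SL_r(\bbZ)$-orbit. Renumbering the divisors gives
the $\GL_r(\bbZ)$-orbit.

(b) In the first step above, choose two different $G_v$-stable lines in the
normal space at $v$. They give two points over $v$ which are similar to $v$.
Neither lies in the closure of the orbit of the other. Applying (a) to each
gives two points of the type of $v$. Now repeat.
\end{proof}

\begin{prop}\label{oneblowup}
Let $V'\to V$ be the blowup of a smooth invariant center $C$, and let $v\in V$.
Every point of $V'$ over $v$ descends from $v$, and $v$ descends from at least
one of these points.
\end{prop}

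\begin{proof}
We may assume that $v\in C$ and that $C$ has codimension at least $2$. Split
the normal space at $v$ equivariantly as $M\oplus N$, where $M$ is the normal
space of $v$ in $C$ and $N$ is the fiber of $N_{C/V}$.

The fiber $V'_v=\bbP(N)$ is a linear subspace of $\bbP(M\oplus N)$. The latter
is the fiber over $v$ of the tower $V''$ obtained by resolving and blowing up
$\overline{Gv}$. Up to extensions, the normal bundles of $\bbP(N)$ in the
localizations of $V'$ and $V''$ over $v$ are
\[
\cO(-1)\oplus M\qquad\text{and}\qquad\cO(-1)\oplus M(1).
\]
So each $w\in\bbP(N)$ defines similar points of $V'$ and $V''$. If they have
codimension one, then $M=0$ and they have the same type. By
Proposition~\ref{corner}(a) and transitivity, $w\in V'$ descends from $v$.

If $w$ is given by a $G_v$-stable line in $N$, then $w$ is similar to $v$, so
$v$ descends from $w$.
\end{proof}

Call a point \emph{good} if it descends from its image in $S$. In the
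situation of Proposition~\ref{oneblowup}, the point $v$ is good if and only if
all points over it are good. Also, the set of types descending from points of
$V$ is the same as for $V'$. By (C) we conclude that, for every model $X$,
\begin{equation}\label{universal}
\begin{gathered}
\text{every point of $X$ is good, and}\\
\text{every point of $S$ descends from a point of $X$.}
\end{gathered}
\end{equation}

\section{Classes attached to toric towers}

Two marked varieties are \emph{piecewise isomorphic} if they have finite
partitions into invariant locally closed subvarieties which are pairwise
isomorphic as marked varieties. Consider the marked varieties all of whose
points are good. Up to piecewise isomorphism they form a monoid under disjoint
union. Let $K$ be its group completion. By \eqref{universal}, every model $X$
has a class $[X]\in K$.

Let $Q_r\subset\bbR^r$ be the positive orthant, regarded also as the fan of its
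faces. A \emph{toric tower} is a fan obtained from $Q_r$ by successive star
subdivisions, each at the sum of the primitive generators of a cone. We
identify a fan with the formal sum of its cones. A \emph{pattern} of rank $r$
is an integer combination of toric towers
\[
a=\sum_j c_j\Sigma_j=\sum_\tau a(\tau)\,[\tau]
\]
such that $a(\tau)=0$ whenever $\tau$ lies in the boundary of $Q_r$. The
coefficient of the zero cone shows that $\sum c_j=0$. Patterns of rank one vanish.

We need three constructions of patterns. First, $\delta_r$ is the star
subdivision of $Q_r$ at $(1,\dots,1)$, minus $Q_r$. Second, the product
$a\times a'$ of two patterns is a pattern, since a product of toric towers is a
toric tower. Third, adjoin a new last basis vector $e_0$ to $e_1,\dots,e_r$,
and put
\[
a^\sharp=\sum_\tau a(\tau)\bigl([\langle\tau,e_0+e_1\rangle]
-[\langle\tau,e_0\rangle]\bigr).
\]
To see that $a^\sharp$ is a pattern, let $\Sigma_j'$ be the result of
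performing on $Q_{r+1}$ the subdivisions that define $\Sigma_j$. Let
$\Sigma_j''$ be the result of first subdividing $\langle e_0,e_1\rangle$ and
then performing the same subdivisions. Then
$a^\sharp=\sum c_j(\Sigma_j''-\Sigma_j')$, because the remaining terms are
indexed by cones $\tau$ in the boundary of $Q_r$ and have coefficient $a(\tau)=0$.

A \emph{symbol} $(Z;E_1,\dots,E_l;a)$ consists of
\begin{itemize}
\item a smooth projective $G$-variety $Z$ over $S$, of dimension $n-r$, whose
components are permuted transitively;
\item $G$-vector bundles $E_i$ on $Z$, of total rank $r$, such that all points of
the zero section are good as points of the total space of $E=\bigoplus E_i$;
\item a pattern $a$ of rank $r$ which is invariant under permutations of the
coordinates within each block $E_i$.
\end{itemize}
We abbreviate it to $(Z;E;a)$, and call $\dim Z$ its dimension.

Suppose first that each $E_i$ is a sum of $G$-line bundles. A smooth cone
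$\tau\subset Q_r$ then defines a bundle of affine toric varieties over $Z$. Let
$O_\tau$ be the subbundle of closed torus orbits, marked by the tangent bundle of
the total space. If $a(\tau)\ne0$, then $O_\tau$ lies over the zero section in a
tower over $E$, so its points are good. We set
\[
[Z;E;a]=\sum_\tau a(\tau)[O_\tau]\in K.
\]
In general, cover $Z$ by invariant open sets over which the $E_i$ split, choose
an invariant partition of $Z$ subordinate to the cover, and add the
corresponding expressions over the pieces.

By Proposition~\ref{split} and the symmetry of $a$, the result depends only on
the characters of the $E_i$ at the points of $Z$. In particular, it does not
depend on the choices made, and it does not change if a filtered $E_i$ is
replaced by its graded pieces.

\begin{prop}\label{formulas}
The following identities hold in $K$.
\begin{enumerate}
\item[(a)] If $C$ is a center of codimension $c$ in a model $V$, then
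\[ [\Bl_CV]-[V]=[C;N_{C/V};\delta_c]. \]
\item[(b)] Let $D_1,\dots,D_r$ be transversal smooth invariant divisors on a
model $V$, and suppose $G$ is transitive on the components of their
intersection $Z$. Let $a=\sum c_j\Sigma_j$ be a pattern, and let $V_j\to V$ be
the tower of blowups of strata prescribed by $\Sigma_j$. Then
\[ \sum c_j[V_j]=[Z;\cO(D_1),\dots,\cO(D_r);a]. \]
\item[(c)] If $C$ is a center of codimension $c$ in $Z$, then
\[ [\Bl_CZ;E;a]-[Z;E;a]=[C;E,N_{C/Z};a\times\delta_c]. \]
\item[(d)] If the $L_i$ are line bundles and $D\subset Z$ is a smooth divisor
whose components form one $G$-orbit, then
\[
[Z;L_1(-D),L_2,\dots,L_r;a]-[Z;L_1,\dots,L_r;a]
=[D;L_1,\dots,L_r,\cO(D);a^\sharp].
\]
\end{enumerate}
In {\rm(c)}, all three terms are symbols as soon as one term on the left is.
In {\rm(d)}, all three are symbols as soon as $(Z;L_1,\dots,L_r;a)$ is.
\end{prop}

\begin{proof}
For (a), decompose $\bbP(N_{C/V})$ into torus orbits over pieces of $C$ on which
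the normal bundle splits. Taking the product of the same decomposition for
$\bbP(N_{C/Z})$ with each $O_\tau$ gives (c).

For (b), the variety $V_j$ is partitioned into strata indexed by the cones
$\tau\in\Sigma_j$. As a marked variety, the stratum depends only on $\tau$. For
$\tau$ not in the boundary of $Q_r$ it is piecewise isomorphic to $O_\tau$. The
other strata cancel.

For (d), the two terms on the left agree over $Z\setminus D$. At a point of $D$,
let $\chi_0,\chi_1,\dots,\chi_r$ be the characters of $\cO(D),L_1,\dots,L_r$. The
tangent bundle of $Z$ there is that of $D$ plus $\chi_0$. Hence the restriction
of $O_\tau$ to $D$ is, piecewise, the orbit bundle of $\langle\tau,e_0\rangle$. In
the chart $\langle e_0+e_1,e_1,\dots,e_r\rangle$ the characters become
$\chi_0,\chi_1-\chi_0,\chi_2,\dots,\chi_r$. So when $L_1$ is replaced by $L_1(-D)$
we get the orbit bundle of $\langle\tau,e_0+e_1\rangle$ instead.

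Finally we check goodness. The zero section points on the right of (c) and (d)
have the same types as the corresponding points of the zero section of $E$. The
pullback of $E$ to $\Bl_CZ$ is the blowup of $E$ along $E|_C$, and its zero
section is the preimage of the zero section. The twisted total space in (d) is
open in the blowup of $E$ along $(L_2\oplus\dots\oplus L_r)|_D$.
Proposition~\ref{oneblowup} now applies.
\end{proof}

\section{Reduction to towers over a point}

For a closed invariant subset $T\subsetneq S$, let $\Phi(T)\subset K$ be the
subgroup generated by the symbols \emph{over $T$}, that is, those for which $Z$
maps into $T$. Fix a generic point $\eta$ of $T$. Let $\Psi\subset\Phi(T)$ be
generated by the symbols over $T$ whose fiber $Z_\eta$ is empty. For any other
symbol over $T$, the variety $Z$ maps onto $\overline{G\eta}$, and $Z_\eta$ is
its generic fiber.

\begin{prop}\label{compare}
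Let $\xi=(Z;E_1,\dots,E_l;a)$ and $\xi'=(Z';E'_1,\dots,E'_l;a)$ be symbols over $T$.
\begin{enumerate}
\item[(a)] Suppose there is a birational $G$-map $Z\dashrightarrow Z'$ over $S$
under which each $E_i$ is generically isomorphic to $E_i'$. Then $[\xi]-[\xi']$
is an integer combination of symbols over $T$ of smaller dimension.
\item[(b)] Suppose there is a $G_\eta$-isomorphism $Z_\eta\simeq Z'_\eta$ over
$k(\eta)$ under which each $E_i$ is isomorphic to $E_i'$. Then
$[\xi]-[\xi']\in\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
By (C) and Proposition~\ref{formulas}(c), pulling a symbol back along a
birational morphism $\widetilde Z\to Z$ of smooth projective $G$-varieties changes
its class by symbols over $T$ of smaller dimension. If the morphism is an
isomorphism over $\eta$, the centers in (C) miss the fibers over $\eta$, and the
change lies in $\Psi$.

(a) By Proposition~\ref{split}, the $E_i$ have full invariant flags over a dense
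open set. Carry these flags over to the $E_i'$. Resolving the graph of the
birational map and the graphs of the flags, we may assume that $Z=Z'$ and that
all the flags extend to $Z$.

Passing to graded pieces, we may assume that the bundles are line bundles
$L_1,\dots,L_r$ and $L'_1,\dots,L'_r$. Then $L_i'=L_i(A_i-A_i')$ for effective
invariant divisors $A_i,A_i'$. By (B) we may also assume that these are sums of
smooth invariant divisors. Since
\[ L_i(-A_i')=L_i'(-A_i), \]
repeated use of Proposition~\ref{formulas}(d), in each coordinate, transforms
$\xi$ and $\xi'$ into the same symbol. All error terms have smaller dimension.

(b) We use induction on $\dim Z$, and may assume $Z_\eta\ne\emptyset$. Choose
generic flags as in (a). By \cite[Theorem~1]{RY2}, applied to the corresponding
rational section of the product of the flag bundles, they become regular on a
tower over $Z$.

We imitate this tower over $Z'$. For each center meeting the fiber over $\eta$,
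take the corresponding subvariety of the other fiber, resolve the closure of its
$G$-orbit by (A), and blow it up. The error terms given by
Proposition~\ref{formulas}(c) either lie in $\Psi$, or come in pairs of smaller
dimension which are isomorphic over $\eta$. By induction the pairs cancel modulo $\Psi$.

We may thus assume that the flags are regular on $Z_\eta\simeq Z'_\eta$. Now repeat
the proof of (a). All birational morphisms used there can be taken to be
isomorphisms over $\eta$, and the divisors $A_i,A_i'$ can be taken to miss
$Z_\eta$. So every error term lies in $\Psi$.
\end{proof}

An \emph{$\eta$-tower} is a tower $V\to S$ centered over $\overline{G\eta}$.

\begin{prop}\label{generate}
The group $\Phi(T)$ is generated by $\Psi$ and the classes $[V]-[S]$, where $V$
ranges over the $\eta$-towers.
\end{prop}

\begin{proof}
These classes lie in $\Phi(T)$ by Proposition~\ref{formulas}(a). Conversely, let
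$\xi=(Z;E;a)$ be a symbol over $T$, where $a=\sum c_j\Sigma_j$ has rank $r$. We
argue by induction on $\dim Z$. We may assume that $r\ge2$ and that a generic
point $z$ of $Z$ maps to $\eta$.

As a point of the total space of $E$, the point $z$ is good. So some $\eta$-tower
has a point of the same type. Apply Proposition~\ref{corner}(a) to this point,
taking the $\chi_i$ to be the characters of $E_z$, listed block by block. We obtain
an $\eta$-tower $V$ with divisors $D_1,\dots,D_r$ over $\overline{G\eta}$. Their
intersection $Z'$ is $G$-birational to $Z$ over $S$. By Proposition~\ref{split},
the bundles $\cO(D_i)|_{Z'}$, grouped into blocks, are generically isomorphic to
the blocks of $E$.

Let $\xi'$ be the resulting symbol with pattern $a$. The varieties $V_j$ of
Proposition~\ref{formulas}(b) are $\eta$-towers, and since $\sum c_j=0$ we have
\[ [\xi']=\sum c_j\bigl([V_j]-[S]\bigr). \]
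By Proposition~\ref{compare}(a), the induction hypothesis applies to $[\xi]-[\xi']$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By \cite[Theorem~1]{RY2} we may replace $X$ and $Y$ by towers and assume that both
are models. It then suffices to find towers over $X$ and $Y$ which are piecewise
isomorphic as marked varieties. Indeed, a piecewise isomorphism over $S$
necessarily agrees with $f$ on a dense open set.

Consider the following conditions on a closed invariant subset $T\subset S$ of
codimension at least $2$:
\begin{enumerate}
\item[(i)] $X$ and $Y$ are piecewise isomorphic over $S\setminus T$;
\item[(ii)] $[X]-[Y]\in\Phi(T)$.
\end{enumerate}
They hold if $S\setminus T$ is the largest open set over which both $X\to S$ and
$Y\to S$ are isomorphisms. Here (ii) follows from (C) and
Proposition~\ref{formulas}(a). Both conditions persist when $X$ or $Y$ is replaced
by a tower centered over $T$. By noetherian induction, it is enough to show that
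if $T\ne\emptyset$, then after such replacements they hold for a smaller set.

Let $\eta$ be a generic point of $T$, and define $\Psi$ as before. By
\eqref{universal}, we may assume that there are points $x\in X$ and $y\in Y$ of the
same type as $\eta\in S$.

Given an $\eta$-tower $V$, Proposition~\ref{transport} produces a corresponding
tower $\widetilde X\to X$ centered over $\overline{Gx}$. We say that $\widetilde X$
is obtained by \emph{grafting} $V$ at $x$. Since $x$ is a $G_\eta$-fixed
$k(\eta)$-rational point of $X_\eta$, we have $\overline{Gx}\cap X_\eta=\{x\}$.
Hence, piecewise,
\begin{equation}\label{graft1}
\widetilde X_\eta\simeq(X_\eta\setminus\{x\})\sqcup V_\eta .
\end{equation}
Moreover, the centers of the two towers which meet the fibers over $\eta$ are
pairwise isomorphic over $\eta$, together with their normal bundles. By
Propositions~\ref{formulas}(a) and~\ref{compare}(b),
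\begin{equation}\label{graft2}
[\widetilde X]-[X]\equiv[V]-[S]\pmod\Psi .
\end{equation}
In particular, grafting the same $\eta$-tower on $X$ and on $Y$ does not change
$[X]-[Y]$ modulo $\Psi$.

We first make the classes of $X$ and $Y$ agree modulo $\Psi$. By (ii) and
Proposition~\ref{generate}, there are $\eta$-towers $V_i$ and $W_j$ with
\[
[X]-[Y]\equiv\sum_{i=1}^p\bigl([V_i]-[S]\bigr)
-\sum_{j=1}^q\bigl([W_j]-[S]\bigr)\pmod\Psi .
\]
By Proposition~\ref{corner}(b), some $\eta$-tower has $p+q+1$ points of the type of
$\eta$. Graft it at both $x$ and $y$. Then graft the $W_j$ at $q$ of the new points
on $X$, and the $V_i$ at $p$ of the new points on $Y$. By \eqref{graft2} we now have
\begin{equation}\label{equal}
[X]-[Y]\in\Psi .
\end{equation}
Each side still has a point of the type of $\eta$, and we call these $x$ and $y$ again.

We next pass from equality of classes to a piecewise isomorphism. Elements of
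$\Psi$ are differences of classes of marked varieties with empty fiber over $\eta$.
By \eqref{equal} and the definition of $K$, there is a marked variety $P$, all of
whose points are good, such that piecewise
\begin{equation}\label{stable}
X_\eta\sqcup P_\eta\simeq Y_\eta\sqcup P_\eta .
\end{equation}
Each point of $P_\eta$ has the type of a point of some $\eta$-tower. By noetherian
induction, $P_\eta$ is a finite disjoint union of $G_\eta$-invariant locally closed
pieces, each of which embeds, with its marking, in the fiber of an $\eta$-tower.
Use Proposition~\ref{corner}(b) to graft all of these towers at different points of
a single $\eta$-tower, leaving one point of the type of $\eta$ unused. This gives an
$\eta$-tower $V$ such that, piecewise,
\[ V_\eta\simeq\{\eta\}\sqcup P_\eta\sqcup R \]
for some $R$. Graft $V$ at $x$ and at $y$. By \eqref{graft1} and \eqref{stable},
\[
\widetilde X_\eta\simeq X_\eta\sqcup P_\eta\sqcup R
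\simeq Y_\eta\sqcup P_\eta\sqcup R\simeq\widetilde Y_\eta ,
\]
and by \eqref{graft2} we still have $[\widetilde X]-[\widetilde Y]\in\Psi$.

This piecewise isomorphism of fibers is $G_\eta$-equivariant and preserves the
markings. It therefore spreads out to a piecewise isomorphism of marked varieties
over an invariant open subset $U\subset T$ containing $\eta$. Finally,
$[\widetilde X]-[\widetilde Y]$ is a combination of finitely many symbols whose
images in $T$ are closed, invariant, and do not contain $\eta$. Shrink $U$ so that
it misses these images. Then (i) and (ii) hold for $\widetilde X$, $\widetilde Y$
and $T\setminus U$. \qed

\begin{remark}
Let $H\subset G$ be a subgroup and $\rho$ a representation of $H$. Consider the
union of the components of $(X')^H$ along which the tangent representation is
$\rho$, and the corresponding union in $(Y')^H$. By Theorem~\ref{main} these two
smooth projective varieties are piecewise isomorphic. Over $\mathbb C$ they
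therefore have the same Hodge numbers. Taking $H=\{1\}$, so do $X'$ and $Y'$.
\end{remark}

\begin{remark}
Suppose instead that $G$ is an $n$-dimensional torus, and that $X$ and $Y$ are smooth
projective toric varieties. The tangent representation at a fixed point determines
the corresponding maximal cone. Condition (b) of Theorem~\ref{main} would thus
force $X'$ and $Y'$ to have the same fan, so the analogue of the theorem in this
setting is equivalent to Oda's conjecture for $X$ and $Y$. Our argument does not
reach this case. Proposition~\ref{corner} depends on the finiteness of the character
group, which is what allows the effect of a blowup on the normal characters to be
undone by further blowups.
\end{remark}

\end{document}
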